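\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Op}{{\mathcal O}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\uu}{{\underline u}}
\newcommand{\uv}{{\underline v}}
\newcommand{\utheta}{{\underline\theta}}
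\newcommand{\uomega}{{\underline\omega}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\title[Diffraction of Bloch wave packets: a short proof]
{A Short Proof of the Diffraction of Bloch Wave Packets
for Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allaire, Palombaro and Rauch
that, up to times of order $1/h$, electromagnetic Bloch wave packets in
a weakly modulated $h$-periodic medium obey a Schr\"odinger equation.
The hypotheses and the rate are unchanged, and derivatives of all orders
are estimated. Stability comes from one energy estimate, using an
elliptic operator that commutes with the Maxwell generator. The
approximate solution is built from the Taylor polynomial of a Bloch
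eigenprojection. The polynomial weights in the original statement need
a correction. An example shows that each power of $x$ costs a factor
$t$, and we prove the weighted estimate with this sharp factor.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns light in a medium that is nearly periodic, with
period and wavelength both of size $h\ll1$. Allaire, Palombaro and Rauch
\cite{apr} proved that, for times of order $1/h$, a packet of Bloch waves
moves at the group velocity while its envelope solves a Schr\"odinger
equation. They had treated scalar wave equations in \cite{apr1},
\cite{apr2}. Maxwell's equations are harder because the generator is not
elliptic and the Bloch eigenvalues may be multiple.

The proof in \cite{apr} is the only one known to us. It obtains
stability by induction on the number of derivatives, estimating the time
derivative, the curl and the divergence separately at each stage. A
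second induction treats weights. The approximate solution comes from a
hierarchy of WKB equations, whose solvability conditions are identified
by the formulas of first and second order perturbation theory. Three
observations replace these arguments.

First, with $A=\diag(\epsilon,\mu)$, the Maxwell generator $G$ commutes
exactly with the elliptic operator $G^2+\grad\dive A$. The ordinary
energy identity, applied to a power of this operator acting on the
solution, controls all space derivatives at once. The same operator
gives the regularity needed on the period cell. Fields are never split
into stationary and dynamic parts.

Second, conjugation by a slowly varying weight changes only the term of
order zero. The weighted estimate is therefore part of the same
computation.

Third, the Taylor expansion of the Bloch eigenvalue equation is a
polynomial identity. Substituting $-ih\partial_x$ for its variable
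intertwines the periodic Maxwell operator with the Schr\"odinger
operator, up to a negligible error. There is no hierarchy to solve, and
no formula for the derivatives of the eigenvalue is needed.

The tools have antecedents. Restoring ellipticity by means of $\grad$
and $\dive$ is classical. See \cite{ptw} for Picard's extended Maxwell
system, and \cite{ds} with the work of Birman and Suslina cited there
for homogenisation. Measuring regularity with a time dependent operator
that nearly commutes with the generator is Kato's method \cite{kato70}.
Taylor polynomials of Bloch waves were used at the bottom of the
spectrum by Benoit and Gloria \cite{bg}; see also \cite{dgr}. Expansions
in Bloch variables justify envelope equations for scalar problems in
\cite{bstu}, \cite{dr}. From \cite{apr2}, \cite{apr} we keep the two
scale substitution, the partial inverse $\QQ$ and the integrating factor
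$g$. No result of these papers is used. We quote only the spectral
theorem and two textbook facts, stated as (E) and (H) below.

\vskip.2cm
\noindent
{\bf Notation.} {\sl We write $\langle\cdot,\cdot\rangle$ for the
Hermitian product of vectors, $\jb{x}:=(1+|x|^2)^{1/2}$,
$\TT^3:=(\RR/2\pi\ZZ)^3$, and $\|\cdot\|$ for the norm of $L^2(\RR^3)$.
A function is in $C_b^\infty$ when it is bounded together with all its
derivatives. For $\xi\in\RR^3$, the real symmetric $6\times6$ matrix
$J(\xi)$ is given by $J(\xi)(E,B):=(-\xi\wedge B,\ \xi\wedge E)$.}
\vskip.2cm

For $u=(E,B)$ with values in $\CC^3\times\CC^3$, the Maxwell operator is
\begin{equation}\label{eq:P}
P^hu\ :=\ \partial_t(A_0^h\,u)+J(\partial_x)u+M^hu\,.
\end{equation}

\begin{hypothesis}\label{hyp:coeff}
{\bf (Diffractive scaling.)} One has
$$
A_0^h(t,x)=A_0^0(x/h)+h^2A_0^1(t,x,x/h)\,,\qquad
M^h(t,x)=h\,M(t,x,x/h)\,,
$$
with $A_0^0\in C^\infty(\TT^3)$ and
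$A_0^1,M\in C_b^\infty(\RR^{1+3}\times\TT^3)$. The matrices
$A_0^j=\diag(\epsilon_j,\mu_j)$ have real symmetric $3\times3$ blocks.
For some $c>0$, $A_0^0\ge cI$ and $A_0^h\ge cI$ for $0<h<1$.
\end{hypothesis}

The last inequality is \cite[(2.1)]{apr}. For small $h$ it follows from
the others, and everything below remains valid if $h$ is restricted to
such values.

For $\theta\in\RR^3$ introduce the operators on the period cell
$$
G_\theta:=-(A_0^0)^{-1}J(\partial_y+i\theta)\,,\qquad
\LL(\omega,\theta):=i\omega A_0^0+J(\partial_y+i\theta)
=A_0^0\,(i\omega-G_\theta)\,.
$$
Their common domain is $\{u\in L^2(\TT^3):J(\partial_y)u\in L^2(\TT^3)\}$.
Fourier series show that $J(\partial_y+i\theta)$ is antiselfadjoint.
Hence $\LL(\omega,\theta)$ is antiselfadjoint on $L^2(\TT^3)$ for real
$\omega$, and $G_\theta$ is antiselfadjoint for the scalar product
$\int\langle A_0^0u,v\rangle\,dy$. The spectrum of $G_\theta$ is the
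Bloch spectrum at $\theta$.

\begin{hypothesis}\label{hyp:mult}
{\bf (Constant multiplicity.)} The real analytic function
$\omega(\theta)$ is defined near $\utheta$, and
$\uomega:=\omega(\utheta)\ne0$. There is a $\delta>0$ such that, for all
$\theta$ near $\utheta$, the spectrum of $G_\theta$ in
$\{|\lambda-i\uomega|<\delta\}$ consists of the single eigenvalue
$i\omega(\theta)$, of fixed finite multiplicity.
\end{hypothesis}

\begin{definition}\label{def:gamma}
The {\bf group velocity} and the {\bf dispersion form} are
$$
\V:=-\nabla_\theta\omega(\utheta)\,,\qquad
q(\eta):=\sum_{j,l}\partial_{\theta_j}\partial_{\theta_l}
\omega(\utheta)\,\eta_j\eta_l\,.
$$
Set $\LL:=\LL(\uomega,\utheta)$ and $\KK:=\ker\LL$, and let $\Pi$ be the
orthogonal projection of $L^2(\TT^3;dy)$ onto $\KK$. Since
$\Pi A_0^0\Pi$ is positive definite on $\KK$, one can define
$\gamma\in C_b^\infty(\RR^{1+3};{\rm Hom}(\KK))$ by
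\begin{equation}\label{eq:gamma}
\gamma(t,x):=(\Pi A_0^0\Pi)^{-1}\,\Pi\,N(t,x,\cdot)\,\Pi\,,\qquad
N:=i\uomega A_0^1+M\,.
\end{equation}
\end{definition}

\begin{hypothesis}\label{hyp:ray}
{\bf (Ray averages.)} As $T\to+\infty$, the means
$T^{-1}\int_0^T\gamma(t,x+\V t)\,dt$ converge uniformly on $\RR^3$ to a
limit $\widetilde\gamma(x)$. For some $\beta\in[0,1[$ and every
$\alpha\in\NN^4$, the solution of
\begin{equation}\label{eq:g}
(\partial_t+\V.\partial_x)\,g_\alpha
=\partial_{t,x}^\alpha\big(\gamma(t,x)-\widetilde\gamma(x-\V t)\big)\,,
\qquad g_\alpha(0,x)=0\,,
\end{equation}
obeys $|g_\alpha(t,x)|\le C_\alpha\jb{t}^\beta$ for $t\ge0$ and
$x\in\RR^3$.
\end{hypothesis}

The means form a bounded family in $C_b^\infty$. Therefore
$\widetilde\gamma\in C_b^\infty$ and \eqref{eq:g} makes sense. In the
main theorem, a $\KK$ valued function is also regarded as a function of
the additional variable $y\in\TT^3$.

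\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:coeff}, \ref{hyp:mult} and \ref{hyp:ray}. For
$f\in\caS(\RR^3;\KK)$ the problem
\begin{equation}\label{eq:schrod}
\Big(\partial_\caT+\frac i2\,q(\partial_x)+\widetilde\gamma(x)\Big)
\widetilde w_0=0\,,\qquad \widetilde w_0(0,x)=f(x)\,,
\end{equation}
has a unique solution $\widetilde w_0\in C^\infty(\RR;\caS(\RR^3;\KK))$.
Set
$$
\uv^h(t,x):=e^{i(\uomega t+\utheta.x)/h}\
\widetilde w_0(ht,\,x-\V t,\,x/h)\,,
$$
and let $\uu^h$ solve $P^h\uu^h=0$, $\uu^h(0)=\uv^h(0)$. For all $T>0$,
$\alpha\in\NN^4$ and $\nu\in\NN^3$ there is a $C$ such that
\begin{equation}\label{eq:main}
\big\|x^\nu(h\partial_{t,x})^\alpha(\uu^h-\uv^h)(t)\big\|
\ \le\ C\,h\,\jb{t}^{\beta+|\nu|}\,,
\qquad 0<h<1\,,\quad 0\le t\le T/h\,.
\end{equation}
In particular, with another constant,
\begin{equation}\label{eq:main2}
\sup_{t\in[0,T/h]}\
\big\|(hx)^\nu(h\partial_{t,x})^\alpha(\uu^h-\uv^h)(t)\big\|
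\ \le\ C\,h^{1-\beta}\,.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:weights}
{\bf i.} With $\nu=0$, \eqref{eq:main2} is the estimate of
\cite[Theorem 1.9]{apr} for all derivatives $(h\partial_{t,x})^\alpha$.
{\bf ii.} That theorem is printed with $(x,h\partial_{t,x})^\alpha$, so
it also asserts \eqref{eq:main2} with $x^\nu$ in place of $(hx)^\nu$.
This assertion is false, already in vacuum, and \eqref{eq:main} is its
correct form. Proposition \ref{prop:sharp} shows that the exponent
$\beta+|\nu|$ cannot be lowered for any values of $\beta$ and $|\nu|$.
It also shows that centering the weight on the packet does not rescue
the printed assertion.
\end{remark}

\section{Coercivity}

We use elliptic regularity in the following form. See
\cite[Chapter 5, \S11]{taylor}; on $\RR^3$ one sums the interior
estimates over unit cubes.

\vskip.2cm
\noindent
{\bf (E)} {\sl Let $L$ be a square differential system of order $r$ on
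$\RR^3$ or $\TT^3$, with $C_b^\infty$ coefficients, whose principal
symbol satisfies $|\sigma(x,\xi)u|\ge c_0|\xi|^r|u|$ with $c_0>0$. If
$s\in\NN$, $u\in L^2$ and $Lu\in H^s$, then $u\in H^{s+r}$ and
$\|u\|_{H^{s+r}}\le C(\|Lu\|_{H^s}+\|u\|_{L^2})$. The constant depends
only on $r,s,c_0$ and bounds for the coefficients and their derivatives.}
\vskip.2cm

Let $\dive$ and $\grad$ act on pairs, $\dive(E,B):=(\dive E,\dive B)$
and $\grad(\phi,\psi):=(\grad\phi,\grad\psi)$. For a real symmetric
$A=\diag(\epsilon,\mu)\in C_b^\infty(\RR^3)$ with $A\ge cI$, define
$$
G_Au:=-A^{-1}J(\partial_x)u\,,\qquad
\Delta_Au:=G_A^2u+\grad\dive(Au)\,.
$$
When $A=I$, $\Delta_A$ is the Laplacian.

\begin{lemma}\label{lem:Delta}
The operator $\Delta_A$ commutes with $G_A$. It is elliptic in the sense
of {\rm(E)}, with $c_0$ depending only on $c$ and $\|A\|_{L^\infty}$.
\end{lemma}

\begin{proof}
From $\curl\grad=0$ and $\dive\curl=0$ one has
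\begin{equation}\label{eq:complex}
G_A\grad=0\,,\qquad \dive A\,G_A=0\,.
\end{equation}
Thus $G_A\Delta_A=G_A^3=\Delta_AG_A$. For $u=(E,B)\in\CC^6$, the
principal symbol $\sigma$ of $\Delta_A$ satisfies
$$
-\langle\sigma(x,\xi)u,Au\rangle
=\langle A^{-1}J(\xi)u,J(\xi)u\rangle+|\xi.\epsilon E|^2+|\xi.\mu B|^2 .
$$
Suppose that $\xi\ne0$ and the right side vanishes. The first term
forces $E$ and $B$ to be multiples of $\xi$, and the other two then
force $E=B=0$. By compactness, the right side has a positive lower bound
for $|\xi|=|u|=1$ and $cI\le A\le CI$. Homogeneity completes the proof.
\end{proof}

\begin{definition}
The semiclassical norms without and with time derivatives are
$$
\|u\|_{H^m_h}:=\sum_{|\nu|\le m}\|(h\partial_x)^\nu u\|\,,\qquad
\|u(t)\|_{m,h}:=\sum_{|\alpha|\le m}
\|(h\partial_{t,x})^\alpha u(t)\|\,.
$$
\end{definition}

\begin{lemma}\label{lem:Lambda}
Let $m\ge2$ be even and
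$\Lambda(t):=\big(h^2\Delta_{A_0^h(t,\cdot)}\big)^{m/2}$. Uniformly in
$t$ and $0<h<1$,
$$
C^{-1}\|u\|_{H^m_h}\le\|u\|+\|\Lambda u\|\le C\|u\|_{H^m_h}\,,\qquad
\|(\partial_t\Lambda)u\|\le Ch^2\|u\|_{H^m_h}\,.
$$
\end{lemma}

\begin{proof}
The substitution $x=hy$ turns $h\partial_x$ into $\partial_y$ and
$\Lambda$ into $\Delta_A^{m/2}$, where
$A(y)=A_0^0(y)+h^2A_0^1(t,hy,y)$. The functions $A$, $A^{-1}$ and
$h^{-2}\partial_tA$ are bounded in $C_b^\infty(\RR^3_y)$ uniformly in
$t,h$. This gives the two upper bounds. The lower bound is (E) for
$\Delta_A^{m/2}$, which is elliptic by Lemma \ref{lem:Delta}.
\end{proof}

\section{Stability}

For fixed $h$, solutions are provided by Friedrichs' theorem
(see \cite[Chapter 2]{rauch}).

\vskip.2cm
\noindent
{\bf (H)} {\sl For a first order symmetric system with $C_b^\infty$
coefficients, in which the coefficient of $\partial_t$ is uniformly
positive definite, the homogeneous Cauchy problem with data in
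$H^\infty:=\bigcap_sH^s(\RR^3)$ has a unique solution in
$C^\infty(\RR;H^\infty)$.}
\vskip.2cm

To estimate a solution at time $\tau\ge0$ we use the weight
\begin{equation}\label{eq:rho}
\rho(x):=\big\langle x/\jb{\tau}\big\rangle^{\ell}\,,\qquad \ell\in\NN\,.
\end{equation}
It does not depend on $t$, and
\begin{equation}\label{eq:conj}
|\partial_x^\nu(\rho^{\pm1})|\le C_{\nu,\ell}\,\jb{\tau}^{-|\nu|}\rho^{\pm1}\,,
\qquad
\rho\,P^h\rho^{-1}=P^h-J(\nabla\rho/\rho)\,.
\end{equation}
So (H) applies to $\rho P^h\rho^{-1}$. Its solution with data
$\rho\,\uu^h(0)$ equals $\rho\,\uu^h$, by uniqueness for $P^h$. Since
$\ell$ is arbitrary, Schwartz data give $\uu^h\in C^\infty(\RR;\caS)$.

\begin{theorem}\label{thm:stability}
Fix $T>0$, $\ell\in\NN$ and an even $m\ge2$. There is a $C$ such that,
for $0<h<1$, $0\le\tau\le T/h$ and $u\in C^\infty([0,T/h];\caS)$,
$$
\|\rho\,u(\tau)\|_{m,h}\ \le\ C\Big(\|\rho\,u(0)\|_{H^m_h}
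+\jb{\tau}\sup_{0\le t\le\tau}\|\rho\,P^hu(t)\|_{m,h}\Big)\,.
$$
\end{theorem}

\begin{proof}
Write $A:=A_0^h$, $G:=G_{A(t,\cdot)}$, $U:=\rho u$ and
$F:=A^{-1}\rho P^hu$. By \eqref{eq:conj},
\begin{equation}\label{eq:U}
(\partial_t-G)U=RU+F\,,\qquad
R:=A^{-1}\big(J(\nabla\rho/\rho)-\partial_tA-M^h\big)\,.
\end{equation}
Each $(h\partial_{t,x})^\alpha A^{-1}$ is uniformly bounded. Since
$h\jb{\tau}\le\jb{T}$, the matrices $\partial_tA$ and
$(h\partial_{t,x})^\alpha R$ are bounded by $C_\alpha/\jb{\tau}$.

{\bf I. Space derivatives.} The operator $\Lambda$ of Lemma
\ref{lem:Lambda} commutes with $G$ at each time, so
\begin{equation}\label{eq:LU}
(\partial_t-G)\Lambda U=(\partial_t\Lambda)U+\Lambda(RU+F)\,.
\end{equation}
By that lemma, the right sides of \eqref{eq:U} and \eqref{eq:LU} have
$L^2$ norm at most $C\jb{\tau}^{-1}\|U\|_{H^m_h}+C\|F\|_{H^m_h}$, and
$$
\caE(t):=\int\langle AU,U\rangle+\langle A\Lambda U,\Lambda U\rangle\,dx
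$$
is uniformly equivalent to $\|U(t)\|_{H^m_h}^2$. Because
$AG=-J(\partial_x)$ is antisymmetric,
$$
\frac{d}{dt}\int\langle AZ,Z\rangle\,dx
=\int\langle(\partial_tA)Z,Z\rangle
+2\,{\rm Re}\,\langle A(\partial_t-G)Z,Z\rangle\,dx\,.
$$
Take $Z=U$ and $Z=\Lambda U$ and add, to find
$$
\caE'\ \le\ C\jb{\tau}^{-1}\caE+C\caE^{1/2}\|F\|_{H^m_h}
\ \le\ C'\jb{\tau}^{-1}\caE+C'\jb{\tau}\,\|F\|^2_{H^m_h}\,.
$$
Gronwall's inequality on $[0,\tau]$ gives the required bound for
$\|U(\tau)\|_{H^m_h}$.

{\bf II. Time derivatives.} Equation \eqref{eq:U} reads
$$
h\partial_tU=-A^{-1}J(h\partial_x)U+hRU+hF\,.
$$
Applying $(h\partial_{t,x})^\alpha$ with $|\alpha|<m$ eliminates the time
derivatives of $U$ one at a time, without raising the total order. Hence
$\|U(\tau)\|_{m,h}\le C(\|U(\tau)\|_{H^m_h}+h\|F(\tau)\|_{m,h})$.
\end{proof}

\section{Bloch spectral theory}

Two facts about the period cell are needed. The first uses
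$\uomega\ne0$.

\begin{lemma}\label{lem:Q}
If $u\in L^2(\TT^3)$ and $\LL u$ is smooth, then $u$ is smooth. In
particular $\KK\subset C^\infty(\TT^3)$. There is an operator $\QQ$,
bounded on $H^m(\TT^3)$ for every integer $m\ge2$, with $\LL\QQ=I-\Pi$.
\end{lemma}

\begin{proof}
Take $A=A_0^0$. In this proof $G,\Delta,\grad,\dive$ denote
$G_A,\Delta_A,\grad,\dive$ with $\partial_y$ replaced by
$\partial_y+i\utheta$. This is conjugation by $e^{i\utheta.y}$, so it
preserves \eqref{eq:complex} and principal symbols. The equation
$\LL u=F$ means $Gu=i\uomega u-A^{-1}F$. Applying $G$ and $\dive A$ to it
gives
$$
G^2u=-\uomega^2u-(i\uomega+G)A^{-1}F\,,\qquad
i\uomega\,\dive(Au)=\dive F\,.
$$
Therefore
$$
(\Delta+\uomega^2)u=(i\uomega)^{-1}\grad\dive F-(i\uomega+G)A^{-1}F\,.
$$
By (E), if $m\ge2$ and $F\in H^m$, then $u\in H^m$ and
\begin{equation}\label{eq:cell}
\|u\|_{H^m}\le C\big(\|\LL u\|_{H^m}+\|u\|_{L^2}\big)\,.
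\end{equation}
This proves the assertions on smoothness.

Since $i\uomega$ is isolated in the spectrum of $G_\utheta$, the spectral
theorem shows that $i\uomega-G_\utheta$ has closed range. So does $\LL$.
As $\LL$ is antiselfadjoint, its range is $\KK^\perp$ and it has a
bounded inverse on $\KK^\perp$. Let $\QQ$ be this inverse, extended by
zero on $\KK$. The projection $\Pi$ is bounded on $H^m$ because $\KK$ is
a finite dimensional space of smooth functions. Then \eqref{eq:cell}
shows that $\QQ$ is bounded on $H^m$.
\end{proof}

The Taylor polynomial of degree two of $\omega(\utheta+\eta)-\uomega$ is
$$
\Omega(\eta):=-\V.\eta+\tfrac12\,q(\eta)\,.
$$

\begin{lemma}\label{lem:taylor}
There are linear maps $\Phi_\nu,R_\nu:\KK\to C^\infty(\TT^3)$, with
$\Phi_0$ the inclusion, such that
$\Phi(\eta):=\sum_{|\nu|\le2}\eta^\nu\Phi_\nu$ satisfies the polynomial
identity
\begin{equation}\label{eq:taylor}
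\big(\LL+iJ(\eta)+i\Omega(\eta)A_0^0\big)\,\Phi(\eta)
=\sum_{3\le|\nu|\le4}\eta^\nu R_\nu\,.
\end{equation}
\end{lemma}

\begin{proof}
For small $\eta$, Hypothesis \ref{hyp:mult} and the spectral theorem
show that
$$
\Psi(\eta):=\frac1{2\pi i}\oint_{|\lambda-i\uomega|=\delta/2}
(\lambda-G_{\utheta+\eta})^{-1}\,d\lambda
$$
is a projection onto the eigenspace of $G_{\utheta+\eta}$ for
$i\omega(\utheta+\eta)$. Thus $\Psi(0)$ is the identity on $\KK$, and
\begin{equation}\label{eq:eigen}
\LL\big(\omega(\utheta+\eta),\utheta+\eta\big)\,\Psi(\eta)=0\,.
\end{equation}
The difference $G_{\utheta+\eta}-G_\utheta=-i(A_0^0)^{-1}J(\eta)$ is
bounded and linear in $\eta$. By the Neumann series, $\Psi$ is analytic
with values in the bounded operators on $L^2(\TT^3)$. Let $\Phi$ be the
Taylor polynomial of degree two of $\Psi|_\KK$.

The first factor in \eqref{eq:eigen} is analytic with values in the
bounded operators from $L^2$ to $H^{-1}$. Its Taylor polynomial of
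degree two is the first factor in \eqref{eq:taylor}. So the product in
\eqref{eq:taylor} has no terms of degree $\le2$. For $k\in\KK$, the
vanishing of the coefficient of $\eta^\nu$ expresses $\LL\Phi_\nu k$ as
a combination, with smooth matrix coefficients, of the $\Phi_{\nu'}k$
with $|\nu'|<|\nu|$. By Lemma \ref{lem:Q}, $\Phi_\nu k$ is smooth for
$|\nu|=0,1,2$ in turn. Hence so is each $R_\nu k$.
\end{proof}

\section{Bloch wave packets for $t=\Op(1/h)$}

\subsection{The leading profile.}

\begin{lemma}\label{lem:schrod}
Problem \eqref{eq:schrod} has a unique solution in
$C^\infty(\RR;\caS(\RR^3;\KK))$.
\end{lemma}

\begin{proof}
Let $\Sigma^n$ be the Hilbert space of $\KK$ valued $\phi$ with
$x^\nu\partial_x^{\nu'}\phi\in L^2$ for $|\nu|+|\nu'|\le n$. It is
invariant under the Fourier transform. The derivatives of order $j$ in
$\xi$ of $e^{i\caT q(\xi)/2}$ are bounded by $C\jb{\xi}^j$, locally
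uniformly in $\caT$. So this Fourier multiplier, which solves the
equation with $\widetilde\gamma=0$, is a strongly continuous group on
$\Sigma^n$. Multiplication by $\widetilde\gamma$ is bounded on
$\Sigma^n$. Iteration of Duhamel's formula therefore gives a unique
solution in $C(\RR;\Sigma^n)$ for every $n$. Finally
$\bigcap_n\Sigma^n=\caS$, and the equation gives smoothness in $\caT$.
\end{proof}

Fix $T>0$. For a smooth profile $Z(t,x,y)$, periodic in $y$ and
depending on $h$, and a positive function $b(h,t)$, write $Z=\Op(b)$ if
for all $\alpha$ and $n$
$$
|\partial_{t,x,y}^\alpha Z|\le C_{\alpha,n}\,b(h,t)\,\jb{x-\V t}^{-n}\,,
\qquad 0<h<1\,,\quad 0\le t\le T/h\,.
$$
This property is preserved by differentiation and by multiplication by
$C_b^\infty$ functions. It is preserved by $\QQ$, thanks to Lemma
\ref{lem:Q} and Sobolev embedding. For $\KK$ valued profiles it is also
preserved by $\gamma$, $\Phi_\nu$ and $R_\nu$. By Lemma
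\ref{lem:schrod}, the profile $w(t,x):=\widetilde w_0(ht,x-\V t)$
satisfies
\begin{equation}\label{eq:w}
w=\Op(1)\,,\qquad(\partial_t+\V.\partial_x)w=\Op(h)\,,\qquad
Sw=-h\,\widetilde\gamma(x-\V t)\,w\,,
\end{equation}
where, with $D:=-i\partial_x$,
$$
S:=\partial_t+\V.\partial_x+\frac{ih}2\,q(\partial_x)
=\partial_t-\frac ih\,\Omega(hD)\,.
$$

\subsection{Ray averages.}

Let $g:=g_0$ be the solution of \eqref{eq:g} with $\alpha=0$. Its space
derivatives are among the $g_\alpha$. Its time derivatives are obtained
from $\partial_tg=-\V.\partial_xg+\gamma-\widetilde\gamma(x-\V t)$.
Hence $|\partial_{t,x}^\alpha g|\le C_\alpha\jb{t}^\beta$ for all
$\alpha$ and $t\ge0$. The product rule and \eqref{eq:w} give
$$
S(gw)=\big(\gamma-\widetilde\gamma(x-\V t)\big)w+\Op(h\jb{t}^\beta)\,.
$$
The $\KK$ valued envelope $a:=w-h\,gw$ therefore satisfies
\begin{equation}\label{eq:a}
a=w+\Op(h\jb{t}^\beta)\,,\qquad
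Sa=-h\,\gamma w+\Op(h^2\jb{t}^\beta)\,.
\end{equation}
In particular $a=\Op(1)$, since $h\jb{t}^\beta\le\jb{T}$.

\subsection{The approximate solution.}

To a profile $Z$ associate the wave packet
$$
[Z](t,x):=e^{i(\uomega t+\utheta.x)/h}\,Z(t,x,x/h)\,.
$$
Thus $\uv^h=[w]$. The corrected profile is
\begin{equation}\label{eq:W}
W:=\Phi(hD)\,a-h^2z\,,\qquad z:=\QQ\,(N-A_0^0\gamma)\,w\,.
\end{equation}

\begin{proposition}\label{prop:residual}
One has $W=w+\Op(h\jb{t}^\beta)$ and
$P^h[W]=[\,\Op(h^2\jb{t}^\beta)\,]$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:a}, $\Phi_0a=a$ and
$z=\Op(1)$. For the second, the chain rule gives
\begin{equation}\label{eq:chain}
hP^h[W]=\big[\,\caP W+h^2NW+h^3\partial_t(A_0^1W)\,\big]\,,
\end{equation}
where
$$
\caP:=\LL+hJ(\partial_x)+hA_0^0\partial_t
=\big(\LL+iJ(hD)+i\Omega(hD)A_0^0\big)+hA_0^0S\,.
$$
The coefficients of the polynomials in \eqref{eq:taylor} act only on
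$y$, so one may substitute $\eta=hD$ and apply the identity to $a$. The
right side is then $\Op(h^3)$. The operator $S$ is scalar with constant
coefficients, so it commutes with $\Phi(hD)$. Using \eqref{eq:a},
$$
\caP\,\Phi(hD)a=hA_0^0\,\Phi(hD)\,Sa+\Op(h^3)
=-h^2A_0^0\gamma w+\Op(h^3\jb{t}^\beta)\,.
$$
Definition \eqref{eq:gamma} says that $\Pi(N-A_0^0\gamma)w=0$. Hence
$$
\caP z=\LL z+\Op(h)=(N-A_0^0\gamma)w+\Op(h)\,.
$$
Together these give $\caP W=-h^2Nw+\Op(h^3\jb{t}^\beta)$. By the first
assertion, the other two terms in \eqref{eq:chain} add up to
$h^2Nw+\Op(h^3\jb{t}^\beta)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Fix $\tau\in[0,T/h]$ and an even $m\ge\max(2,|\alpha|)$. Take
$\ell=|\nu|$ in \eqref{eq:rho}. For $0\le t\le\tau$ one has
$|x|/\jb{\tau}\le|x-\V t|+|\V|$, so $\rho$ and its derivatives are
bounded by $C\jb{x-\V t}^\ell$. Moreover
$$
h\partial_t[Z]=[(i\uomega+h\partial_t)Z]\,,\qquad
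h\partial_x[Z]=[(i\utheta+\partial_y+h\partial_x)Z]\,.
$$
Consequently, with $C$ independent of $h$ and $\tau$,
\begin{equation}\label{eq:size}
Z=\Op(b)\quad\Longrightarrow\quad
\|\rho\,[Z](t)\|_{m,h}\le C\,b(h,t)\quad\text{for }0\le t\le\tau\,.
\end{equation}

Apply Theorem \ref{thm:stability} to $u=\uu^h-[W]$, for which
$u(0)=[w-W](0)$ and $P^hu=-P^h[W]$. Proposition \ref{prop:residual} and
\eqref{eq:size} yield
$$
\|\rho\,(\uu^h-[W])(\tau)\|_{m,h}
\le C\big(h+\jb{\tau}\,h^2\jb{\tau}^\beta\big)
\le C'h\jb{\tau}^\beta\,.
$$
They also yield
$\|\rho\,([W]-\uv^h)(\tau)\|_{m,h}\le Ch\jb{\tau}^\beta$. Finally,
$|x^\nu|\le\jb{\tau}^{|\nu|}\rho$ and \eqref{eq:conj} imply that
$$
\|x^\nu(h\partial_{t,x})^\alpha(\uu^h-\uv^h)(\tau)\|
\le C\jb{\tau}^{|\nu|}\,\|\rho\,(\uu^h-\uv^h)(\tau)\|_{m,h}
\le C'h\jb{\tau}^{\beta+|\nu|}\,.
$$
This is \eqref{eq:main}. Since $\jb{\tau}\le\jb{T}/h$, \eqref{eq:main2}
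follows.
\end{proof}

\section{Sharpness of the weights}

This section justifies Remark \ref{rem:weights} and plays no part in the
proof of Theorem \ref{thm:main}. The commutator of $P^h$ with $x_j$ has
size one, not $h$. Integrated in time it produces a factor $t$, which is
missing from \cite[Lemma 9.7]{apr}.

\begin{proposition}\label{prop:sharp}
For each $\beta\in[0,1[$ there are coefficients and data satisfying the
hypotheses of Theorem \ref{thm:main} such that, for every $\ell\in\NN$,
some $c_\ell>0$ and all small $h$,
\begin{equation}\label{eq:sharp}
\big\|x_1^\ell\,(\uu^h-\uv^h)(1/h)\big\|\ \ge\ c_\ell\,h^{1-\beta-\ell}\,.
\end{equation}
For $\beta=0$ this remains true with $(x_1-s_h)^\ell$ in place of
$x_1^\ell$, for any real numbers $s_h$.
\end{proposition}

\begin{proof}
{\bf I. The case $\beta=0$.} Take $A_0^0=I$ and $A_0^1=M=0$, so that
$\gamma=0$. By Fourier series the spectrum of $G_\theta$ consists of $0$
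and the numbers $\pm i|\theta+n|$, $n\in\ZZ^3$. Let $e_1,e_2,e_3$ be the
standard basis. Hypothesis \ref{hyp:mult} holds at $\utheta=e_1/4$ with
$\omega(\theta)=|\theta|$ and multiplicity two. Then $\V=-e_1$. The
constant vector $k:=(e_2,-e_3)$ satisfies $J(e_1)k=-k$, so it belongs to
$\KK$.

Take $f=\phi_0k$ with $0\ne\phi_0\in\caS(\RR^3;\CC)$. Then
$\widetilde w_0=\phi(\caT,x)k$ with $\phi$ scalar, and
$\|\partial_2\phi(\caT)\|=\|\partial_2\phi_0\|>0$. Let $d^h$ be the
electric part of $(\uu^h-\uv^h)(1/h)$. The divergence of the electric
part of $\uu^h$ does not depend on $t$. Therefore
$$
\dive d^h=e^{ix_1/(4h)}\Big(\partial_2\phi(0,x)
-e^{i/(4h^2)}\,\partial_2\phi(1,x+e_1/h)\Big)\,.
$$
For $j=0,1$ choose $\chi_j\in C_0^\infty$, supported in a ball
$\{|x|<r\}$, with $\int\chi_j\,\partial_2\phi(j,x)\,dx=1$. Set
$\chi_j^h:=e^{-ix_1/(4h)}\chi_j(x+je_1/h)$. Since $\phi$ decays rapidly,
$|\int\chi_j^h\dive d^h\,dx|\to1$ as $h\to0$. Integrating by parts and
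using $\|\nabla\chi_j^h\|\le C/h$ gives, for small $h$,
$$
\|d^h\|_{L^2(\{|x+je_1/h|<r\})}\ \ge\ c\,h\,,\qquad j=0,1\,.
$$
Whatever $s_h$ is, $|x_1-s_h|\ge1/(2h)-r$ on one of these two balls.
This proves both assertions for $\beta=0$.

{\bf II. The case $0<\beta<1$.} Change only $M$, to
$M=\jb{t}^{\beta-1}I$. Then $\gamma=\jb{t}^{\beta-1}I$,
$\widetilde\gamma=0$, and $g$ is the scalar
$\int_0^t\jb{s}^{\beta-1}ds\sim t^\beta/\beta$. The other $g_\alpha$ are
bounded, so Hypothesis \ref{hyp:ray} holds. The function $\uv^h$ is
unchanged. If $u_0^h$ denotes the exact solution in part I, then
$\uu^h=e^{-hg}u_0^h$ and
$$
\uu^h-\uv^h=e^{-hg}(u_0^h-\uv^h)-(1-e^{-hg})\,\uv^h\,.
$$
Multiply by $x_1^\ell$ and set $t=1/h$. The first term has norm at most
$Ch^{1-\ell}$, by Theorem \ref{thm:main} with $\beta=0$. In the second,
$1-e^{-hg}\sim h^{1-\beta}/\beta$ and
$h^\ell\|x_1^\ell\uv^h(1/h)\|\to|k|\,\|\phi_0\|>0$. This gives
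\eqref{eq:sharp}.
\end{proof}

\end{document}
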